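\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\def\ind{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal roots are fractal: exact dimension results\\ in branched transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study branched transportation problems in which the irrigated measure is an unknown and the cost $M^\alpha$ competes with a term that favors spreading. For the model of tree roots of A.~Bressan and Q.~Sun, we prove that every optimal root system in $\R^d$, $d\geq3$, has Hausdorff dimension exactly $\frac{d-1}{2-\alpha}$, provided $(d-2)(1-\alpha)<1$. Away from the stem, the optimal measure is comparable to the Hausdorff measure of this dimension on the root system. In $\R^3$ this covers every $\alpha\in(0,1)$, and the dimension is never an integer. In the plane, the roots have locally finite length away from the stem. For a Riesz repulsion of exponent $s$, we show that the dimension is $\frac{1+s}{2-\alpha}$, truncated to $[1,d]$.
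\end{abstract}

\section{Introduction}
In branched transportation, carrying a mass $m$ over a distance $l$ costs $m^\alpha l$, with $0<\alpha<1$. Particles gain by sharing their routes, and optimal networks ramify. The discrete problem goes back to E.~N.~Gilbert \cite{Gil}. Continuous versions were given by Q.~Xia \cite{Xia} and by F.~Maddalena, S.~Solimini and J.-M.~Morel \cite{MSM}, and we refer to \cite{BCM} for the general theory.

One purpose of the theory is to explain why roots, vessels and river basins look fractal. Since a network of finite cost is rectifiable, a non-integer dimension has to be sought in some other set attached to it. A.~Brancolini and S.~Solimini \cite{BrSo} proved scaling laws for the number of branches when the irrigated measure is prescribed and regular. J.-M.~Morel conjectured that the interfaces between basins are fractal. P.~Pegon, F.~Santambrogio and Q.~Xia \cite{PSX} made a similar conjecture for the boundary of the set of unit volume which is cheapest to irrigate, and proved an upper bound on its dimension. For an anisotropic model of superconductors, S.~Conti, F.~Otto and S.~Serfaty predicted a boundary flux of dimension $8/5$; dimension bounds and conditional results in this direction are in \cite{DGR,CGK}.

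In this paper the irrigated measure is free, and we compute the dimension that the optimization selects. Our main object is the model of tree roots introduced by A.~Bressan and Q.~Sun \cite{BS}. A measure $\mu$ on $\overline\Omega$ describes the root hairs. The density $u$ of nutrient solves
\begin{equation}\label{pde}
\Delta u+f(u)-u\mu=0\quad\text{in }\Omega,\qquad \partial_nu=0\quad\text{on }\partial\Omega .
\end{equation}
Let $\mathcal I^\alpha(\mu)$ be the least cost $M^\alpha$ of a network which connects $\mu$ to the stem, placed at the origin. The problem is to
\begin{equation}\label{roots}
\text{maximize}\quad\int u\dd\mu-c\,\mathcal I^\alpha(\mu).
\end{equation}
The existence of maximizers is treated in \cite{BS,BPS}, and their approximation in \cite{BVZ}. A.~Bressan, S.~T.~Galtung and Q.~Sun \cite{BGS} derived the first order condition and showed that the support of $\mu$ is nowhere dense if $d=2$. We know of no earlier result on its size when $d\geq3$. We also consider a simpler problem, in which the competition between hairs is given by a Riesz kernel:
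\begin{equation}\label{riesz}
\min\Big\{\mathcal I^\alpha(\mu)+\iint\frac{\dd\mu(x)\dd\mu(y)}{|x-y|^s}\;:\;\mu\text{ probability measure on }\R^d\Big\}.
\end{equation}

The following heuristic gives the exponent. A mass $m$ spread over a region of size $r$ pays about $m^\alpha r$ for transport and $m^2r^{-s}$ for competition, with $s=d-2$ in the case of \eqref{pde}. The two terms balance when
\begin{equation}\label{defD}
m\simeq r^D,\qquad D=\frac{1+s}{2-\alpha}.
\end{equation}
The same balance, with $s=d$, governs the approximation of $M^\alpha$ by E.~Oudet and F.~Santambrogio \cite{OS}. There it gives the width of an edge, and it defines the ``diffusion level'' in the uniform estimates of A.~Monteil \cite{Mon}, which compare $m^\alpha r$ with a squared $L^2$ norm. In that case $D>d$, so the balance cannot persist at small scales. When $D<d$ it can, and we show that it does so on every branch.

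Section \ref{setting} describes the networks and the competitors that we use. Section \ref{local} contains two local estimates, one obtained by adding mass and the other by cutting a branch. In section \ref{hausdorff} we deduce a comparison between $\mu$ and the Hausdorff measure. Problems \eqref{riesz} and \eqref{roots} are treated in sections \ref{secriesz} and \ref{secroots}. To state the results, let $K$ be the closure of an optimal network for $\mu$; it contains $\supp\mu$. We say that the \emph{$D$-dimensional laws hold in an open set $W$} if there is $C>0$ such that:
\begin{enumerate}
\item[(L1)] $C^{-1}\Hm^D(K\cap A)\leq\mu(A)\leq C\,\Hm^D(K\cap A)$ for all Borel sets $A\subset W$;
\item[(L2)] for small $r$, the least number of balls of radius $r$ covering $K\cap W$ lies between $C^{-1}r^{-D}$ and $Cr^{-D}$;
\item[(L3)] every branch based in $W$ with flux $\theta$ irrigates a set whose diameter lies between $C^{-1}\theta^{1/D}$ and $C\theta^{1/D}$;
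\item[(L4)] for small $a$, the part of the network in $W$ with flux larger than $a$ has length between $C^{-1}a^{1/D-1}$ and $Ca^{1/D-1}$.
\end{enumerate}
The hypotheses on $\Omega$ and $f$ are given in section \ref{setting}.

\begin{thm}\label{mainroots}
Let $0<\alpha<1$ with $(d-2)(1-\alpha)<1$, and consider any maximizer of \eqref{roots}. Then $\mu\neq0$, and the following holds.
\begin{itemize}
\item If $d\geq3$, then
$$\dim_{\Hm}\supp\mu=\dim_{\Hm}K=D:=\frac{d-1}{2-\alpha},$$
and the $D$-dimensional laws hold in $\{|x|>\rho\}$ for every small $\rho>0$.
\item If $d=2$, then $\Hm^1(K\cap\{|x|>\rho\})<\infty$ for every $\rho>0$.
\end{itemize}
\end{thm}

\begin{thm}\label{mainriesz}
Let $d\geq2$, $0<\alpha<1$, $0<s<\min\{d,\frac1{1-\alpha}\}$, and let $D$ be given by \eqref{defD}. For every minimizer of \eqref{riesz},
$$\dim_{\Hm}K=\min\{d,\max\{1,D\}\}.$$
If $1<D<d$, the $D$-dimensional laws hold in $\R^d$. If $D<1$, then $K$ has finite length. If $D>d$, then $\mu$ has a bounded density.
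\end{thm}

Thus optimal roots in $\R^3$ have dimension $\frac2{2-\alpha}\in(1,2)$, whatever the domain, the price $c$ and the nonlinearity $f$. Theorem \ref{mainriesz} gives fractal minimizers in the plane as well. For $(d,s,\alpha)=(2,1,\frac34)$ its exponent is $8/5$, by the same scaling count as in the superconductor problem. We do not treat that anisotropic model, nor the conjectures on interfaces recalled above.

\section{Mathematical setting}\label{setting}
Throughout, $d\geq2$, $0<\alpha<1$, $0<s<\min\{d,\frac1{1-\alpha}\}$, and
\begin{equation}\label{defbeta}
D=\frac{1+s}{2-\alpha},\qquad\beta:=D-s=1-(1-\alpha)D\in(0,1).
\end{equation}
For a positive measure $\sigma$ we write $U^\sigma(x)=\int|x-y|^{-s}\dd\sigma(y)$ and $I_s(\sigma)=\int U^\sigma\dd\sigma$. Constants $C$ may depend on the data and on the optimizer under study.

\paragraph{The branched transportation energy}
We use the formulation of \cite{MSM}. A \emph{path} is a curve $\gamma:[0,T(\gamma)]\to\R^d$ parametrized by arc length, with $\gamma(0)=0$ and $0\leq T(\gamma)<\infty$. Its endpoint is $e(\gamma)$. A \emph{pattern} is a $\sigma$-finite Borel measure $P$ on paths, and it irrigates the measure $\mu_P=e_\#P$.

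For $t\geq0$, sort the paths with $T>t$ into classes according to their restriction to $[0,t]$, and let $\theta(\gamma,t)$ be the measure of the class of $\gamma$. This is non-increasing in $t$. A class $B$ of positive measure is a \emph{branch at time $t$}. Its \emph{flux} is $P(B)$, its \emph{base} is the common point $\gamma(t)$, and the set it irrigates is the support of $e_\#(P_{|B})$. With $\Br_t$ the countable set of branches at time $t$, we put
$$M^\alpha(P)=\int_0^\infty\sum_{B\in\Br_t}P(B)^\alpha\dd t$$
if for every $t$ these branches carry $P_{|\{T>t\}}$, and $M^\alpha(P)=+\infty$ otherwise. The energy is subadditive and monotone in $P$. The cost $\mathcal I^\alpha(\mu)$ is the minimum of $M^\alpha(P)$ under the constraint $\mu_P=\mu$, and it agrees with the cost in the other usual formulations (see \cite{BCM,MS}). We therefore regard \eqref{roots} and \eqref{riesz} as problems on patterns.

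Let $N_a$ be the set of bases of the branches with flux larger than $a$. The \emph{network} is $\bigcup_{a>0}N_a$, and $K$ is its closure. The landscape function of F.~Santambrogio \cite{San} is
$$Z(\gamma)=\int_0^{T(\gamma)}\theta(\gamma,t)^{\alpha-1}\dd t\in[0,+\infty].$$
Assume that $M^\alpha(P)<\infty$. By Fubini's theorem $\int Z\dd P=M^\alpha(P)$, so $Z$ is finite $P$-a.e. Since $t\,\theta(\gamma,t)^\alpha\leq M^\alpha(P)$, we also have
\begin{equation}\label{Zlower}
Z(\gamma)\geq C^{-1}T(\gamma)^{1/\alpha}\geq C^{-1}|e(\gamma)|^{1/\alpha}.
\end{equation}
In particular $P(\{T>\rho\})<\infty$ for all $\rho>0$. The total mass may be infinite.

\paragraph{Modifications of a pattern}
The energy of a branch $B\in\Br_t$ is
$$M^\alpha(t,B)=\int_t^\infty\sum_{B'\in\Br_\tau,\;B'\subset B}P(B')^\alpha\dd\tau .$$
The next lemma collects forms of the first variation inequality of \cite{San}; see also \cite{BrSo}.

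\begin{lem}\label{modif}
Assume that $M^\alpha(P)<\infty$.
\begin{enumerate}
\item If $g\geq0$ is bounded and Borel, then $M^\alpha(gP)\leq M^\alpha(P)+\alpha\int(g-1)Z\dd P$.
\item If $B\in\Br_t$, then $M^\alpha(P_{|B^c})\leq M^\alpha(P)-\alpha\int_BZ\dd P-(1-\alpha)M^\alpha(t,B)$.
\item Let $Z(\gamma)<\infty$ and let $Q$ be a pattern of finite mass $m$. Translate the paths of $Q$ to $e(\gamma)$, put $\gamma$ in front of each of them, and add the result to $P$. The new pattern has energy at most $M^\alpha(P)+\alpha mZ(\gamma)+M^\alpha(Q)$.
\end{enumerate}
\end{lem}
\begin{proof}
In 1., the flux of a branch is multiplied by the mean $\bar g$ of $g$ on it. We use $\bar g^\alpha\leq1+\alpha(\bar g-1)$ and Fubini's theorem. For 2.\ take $g=\ind_{B^c}$: on the branches contained in $B$ we have $\bar g=0$, and the two sides of this inequality differ by $1-\alpha$. In 3., only the branch of $\gamma$ changes at times $t<T(\gamma)$, and $(\theta+m)^\alpha\leq\theta^\alpha+\alpha m\theta^{\alpha-1}$. At later times we use subadditivity.
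\end{proof}

\paragraph{Stable patterns}
Sections \ref{local} and \ref{hausdorff} use optimality only through the following property, in which $\Phi(x)$ is the marginal gain of a unit of mass placed at $x$.

\begin{deft}\label{stable}
Let $X\subset\R^d$ be closed and let $\Phi:X\to[-\infty,+\infty)$ be Borel and bounded from above. A pattern $P$ of finite energy, with $\mu=\mu_P$ carried by $X$, is \emph{stable} if
\begin{equation}\label{S1}
\Phi(e(\gamma))=\alpha Z(\gamma)\quad\text{for $P$-a.e. }\gamma,
\end{equation}
and if there are $\delta,\Lambda>0$ such that
\begin{equation}\label{S2}
M^\alpha(P')-M^\alpha(P)\geq\int\Phi\dd\nu-\Lambda\,I_s(|\nu|)
\end{equation}
whenever $\mu_{P'}=\mu+\nu$, where $\nu$ is a signed measure on $X$ with $|\nu|(X)\leq\delta$ and $U^{|\nu|}\leq\delta$ on $\R^d$.
\end{deft}

\paragraph{The root problem}
Let $\Omega\subset\R^d$ be a bounded connected open set of class $\mathcal C^2$ with $0\in\overline\Omega$, and let $c>0$. We normalize the maximal density of nutrient to $1$ and assume that
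\begin{equation}\label{hypf}
f\in\mathcal C^2([0,1]),\qquad f\geq0,\qquad f(1)=0,\qquad f(t)>tf'(t)\ \text{ for }0<t\leq1.
\end{equation}
The last condition follows from the others when $f$ is strictly concave, as in \cite{BGS}. It also holds for $f(t)=1-t$.

Functions in $H^1(\Omega)$ are identified with their quasi-continuous representatives on $\overline\Omega$. A pair $(P,u)$ is \emph{admissible} if $M^\alpha(P)<\infty$, the measure $\mu=\mu_P$ is carried by $\overline\Omega$ and vanishes on sets of zero capacity, and $u\in H^1(\Omega)\cap L^1(\mu)$ satisfies $0\leq u\leq1$ and
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\varphi+\int u\varphi\dd\mu=\int_\Omega f(u)\varphi\qquad\text{for all }\varphi\in H^1(\Omega)\cap L^\infty(\Omega).
\end{equation}
Problem \eqref{roots} consists in maximizing $\int u\dd\mu-cM^\alpha(P)$ among admissible pairs. Taking $\varphi=1$ shows that the harvest $\int u\dd\mu$ equals $\int_\Omega f(u)$.

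\section{Local estimates}\label{local}
In this section and the next one, $P$ is a stable pattern and $\mu=\mu_P$.

\subsection{One-sided estimate on the marginal gain}
The first estimate says that $\Phi$ cannot increase quickly as one moves away from the support of $\mu$. The idea of testing optimality with a small graft is taken from \cite{PSX}. Here the Lebesgue measure may have infinite cost, so we write it as an average of Cantor measures.

\begin{prop}\label{onesided}
There are $C,r_0>0$ such that, for every path $\gamma$ with $Z(\gamma)<\infty$ and every $r\leq r_0$,
$$\int_{X\cap B(e(\gamma),r)}\big(\Phi(y)-\alpha Z(\gamma)\big)_+\dd y\leq Cr^{d+\beta}.$$
In particular, for $\mu$-a.e.\ $x$ and all $r\leq r_0$,
\begin{equation}\label{onesidedx}
\int_{X\cap B(x,r)}\big(\Phi(y)-\Phi(x)\big)_+\dd y\leq Cr^{d+\beta}.
\end{equation}
\end{prop}

\begin{lem}\label{cantor}
There is a probability measure $\kappa$ on $[0,1]^d$ with $U^\kappa$ bounded and $\mathcal I^\alpha(\kappa)<\infty$. Moreover, for every Borel set $A\subset B(x,r)$ there are positive measures $\nu_\omega$, $\omega\in[0,1]^d$, carried by $A$, such that
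$$\int\nu_\omega\dd\omega=r^{D-d}\mathcal L^d_{|A},\qquad\nu_\omega(A)\leq Cr^D,\qquad U^{\nu_\omega}\leq Cr^\beta,$$
and $\nu_\omega$ can be irrigated from $x$ with energy at most $Cr^{D+\beta}$. Here $C=C(d,\alpha,s)$.
\end{lem}
\begin{proof}
Fix $q$ with $s<q<\min\{d,\frac1{1-\alpha}\}$. Let $\kappa$ be the uniform measure on the Cantor set obtained by keeping, at each step, the $2^d$ corner cubes of ratio $\ell=2^{-d/q}<\frac12$. Then $\kappa(B(y,t))\leq Ct^q$, so $U^\kappa$ is bounded. Joining the center of each cube to the centers of its children gives a pattern with energy at most $C\sum_n(2^{d(1-\alpha)}\ell)^n$. This is finite because $1-\alpha<1/q$.

Let $\kappa_\omega$ be the restriction to $B(0,1)$ of the sum of the translates of $\kappa$ by $\omega+k$, $k\in\mathbb Z^d$. Only a bounded number of translates meet the ball. Hence the mass, the potential and the cost of any restriction of $\kappa_\omega$ are at most $C$. Also $\int\kappa_\omega\dd\omega=\mathcal L^d_{|B(0,1)}$. We obtain $\nu_\omega$ by pushing $r^D\kappa_\omega$ forward by $y\mapsto x+ry$ and restricting to $A$. Potentials are multiplied by $r^{D-s}=r^\beta$ and energies by $r^{1+\alpha D}=r^{D+\beta}$.
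\end{proof}

\begin{proof}[Proof of Proposition \ref{onesided}]
Apply Lemma \ref{cantor} to $x=e(\gamma)$ and $A=\{y\in X\cap B(x,r):\Phi(y)>\alpha Z(\gamma)\}$. For $r\leq r_0$ the measure $\nu_\omega$ is allowed in \eqref{S2}, and $I_s(\nu_\omega)\leq Cr^{D+\beta}$. Part 3 of Lemma \ref{modif} then gives
$$\int\big(\Phi-\alpha Z(\gamma)\big)\dd\nu_\omega\leq Cr^{D+\beta}.$$
Integrating in $\omega$ proves the first claim. The second follows from \eqref{S1}.
\end{proof}

\subsection{Size of the branches}
In sections \ref{secriesz} and \ref{secroots}, a mean value inequality will turn \eqref{onesidedx} into an upper bound for the mass of balls. We now show that such a bound forces the branches to be short. Assume that, for some $\rho\geq0$ and $q>s$, the measure $\mu^\rho=e_\#(P_{|\{T>\rho\}})$ has finite mass $m_\rho$ and
\begin{equation}\label{growth}
\mu^\rho(B(x,r))\leq Cr^q\qquad\text{for all }x\in\R^d,\ r>0.
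\end{equation}
We set
$$p=2-\alpha-\frac sq>0,$$
and we note that $p=1/D$ when $q=D$.

\begin{prop}\label{short}
Assume \eqref{growth}. If $\rho\leq t\leq t'<T(\gamma)$ and $\theta(\gamma,t')>0$, then
\begin{equation}\label{shorteq}
t'-t\leq C\,\theta(\gamma,t)^p .
\end{equation}
In particular, a branch at a time $t\geq\rho$ with flux $\theta$ irrigates a set lying within distance $C\theta^p$ of its base.
\end{prop}
\begin{proof}
Let $B\in\Br_t$, $t\geq\rho$, have flux $\theta$, and let $\sigma=e_\#(P_{|B})\leq\mu^\rho$. For every $x$,
$$U^\sigma(x)\leq s\int_0^\infty\min\{Cr^q,\theta\}\,r^{-s-1}\dd r\leq C\theta^{1-s/q}.$$
If $\theta$ is below some $\theta_0>0$, we may use \eqref{S2} with $P'=P_{|B^c}$ and $\nu=-\sigma$. Together with part 2 of Lemma \ref{modif}, this gives
$$\alpha\int_BZ\dd P+(1-\alpha)M^\alpha(t,B)\leq\int\Phi\dd\sigma+\Lambda I_s(\sigma).$$
The first terms on the two sides are equal by \eqref{S1}. Therefore
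\begin{equation}\label{branchenergy}
M^\alpha(t,B)\leq C\theta^{2-s/q}=C\theta^{\alpha+p}.
\end{equation}
For $\theta\geq\theta_0$ the same bound holds, since $M^\alpha(t,B)\leq M^\alpha(P)$.

Suppose now that $\theta(\gamma,\cdot)$ takes values in $(a/2,a]$ at two times $t_2\geq t_1\geq\rho$. The branch of $\gamma$ at time $t_1$ has energy at least $(t_2-t_1)(a/2)^\alpha$, so $t_2-t_1\leq Ca^p$ by \eqref{branchenergy}. Summing over $a=2^{-j}\theta(\gamma,t)$, $j\geq0$, proves \eqref{shorteq}. For $P$-a.e.\ $\gamma$ we can let $t'\to T(\gamma)$, which gives the last claim.
\end{proof}

\section{Comparison between $\mu$ and the Hausdorff measure}\label{hausdorff}

\begin{thm}\label{geometry}
Let $P$ be stable and satisfy \eqref{growth}, and put $K_\rho=K\cap\{|x|>\rho\}$.
\begin{itemize}
\item If $p>1$, then $\Hm^1(K_\rho)<\infty$. If $p=1$, then $\Hm^1$ is $\sigma$-finite on $K_\rho$.
\item If $q=D>1$ and $\mu(\{|x|>2\rho\})>0$, then the $D$-dimensional laws hold in $\{|x|>2\rho\}$. When $\rho=0$ they hold in $\R^d$.
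\end{itemize}
\end{thm}
\begin{proof}
Let $F_a$ be the closure of the set of bases of the branches at times $t\geq\rho$ with flux larger than $a$. It contains $N_a\cap\{|x|\geq\rho\}$.

\paragraph{First step: covering of $F_a$.}
Consider the branches at times $t\geq\rho$ with flux in $(b,2b]$. Choose a maximal disjoint family $B_1,\dots,B_n$ among them, so that $n\leq m_\rho/b$. Two branches are either disjoint or one descends from the other.

The branches under consideration which meet a given $B_i$ meet one another. Indeed, the ancestors of $B_i$ contain it, and each descendant has more than half of its mass. Their bases are thus a $1$-Lipschitz image of their times, and by \eqref{shorteq} these times lie in an interval of length $Cb^p$.

We sum over $b=2^ja\leq m_\rho$, $j\geq0$, and find
\begin{equation}\label{length}
\Hm^1(F_a)\leq C\sum_bb^{p-1}.
\end{equation}
The right-hand side is finite. It is bounded independently of $a$ if $p>1$, and by $Ca^{p-1}$ if $p<1$. In the latter case $F_a$ is covered by $C\sum_bb^{-1}(b/a)^p\leq C/a$ balls of radius $a^p$.

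\paragraph{Second step: density of $\mu$ at the other points.}
Let $x\in K_\rho$ belong to none of the sets $F_a$. Fix $a>0$ and put $r=\dist(x,F_a\cup\overline B(0,\rho))>0$. Choose a point $\gamma(t')$ within distance $r/4$ of $x$ such that $\theta(\gamma,t')>0$. Since $t'\geq|\gamma(t')|\geq\rho+3r/4$, the time $t=t'-r/2$ is at least $\rho$. The point $\gamma(t)$ lies in $B(x,r)$, so $\theta:=\theta(\gamma,t)\in(0,a]$.

By Proposition \ref{short} we have $r\leq C\theta^p$, and the branch of $\gamma$ at time $t$ delivers all its mass in $B(x,C\theta^p)$. Hence $\mu(B(x,C\theta^p))\geq\theta$. As $a$ is arbitrary,
$$\limsup_{R\to0}R^{-1/p}\mu(B(x,R))\geq C^{-1}.$$
The density theorem \cite[Theorem 6.9]{Mat} now gives
\begin{equation}\label{dens}
\Hm^{1/p}(A)\leq C\mu(A)\leq Cm_\rho\qquad\text{for all Borel sets }A\subset K_\rho\setminus\textstyle\bigcup_aF_a .
\end{equation}
The sets $F_a$ increase as $a$ decreases, so \eqref{length} and \eqref{dens} prove the first part of the theorem.

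\paragraph{Third step: the four laws.}
Let $q=D>1$, so that $p=1/D<1$. Then $\Hm^D(F_a)=0$, and \eqref{dens} is the lower bound in (L1). The upper bound follows from \eqref{growth}, because $\mu$ is carried by $K$ and equals $\mu^\rho$ on $\{|x|>\rho\}$. The lower bounds in (L2) and (L3) also follow from \eqref{growth}, and the upper bound in (L3) is Proposition \ref{short}. When $\rho=0$, the origin can be included provided that $\mu(\{0\})=0$. This holds: otherwise \eqref{S1} would concern paths of length zero, which we discard from $P$ when $\rho=0$ and which do not occur in our applications.

Take a point of the network with flux at most $a$, and go back along its path until the flux exceeds $a$ or the time reaches $\rho$. By \eqref{shorteq} the distance traveled is at most $Ca^p$. Thus, for small $a$,
\begin{equation}\label{near}
\dist(x,F_a)\leq C_1a^p\qquad\text{for all }x\in K\text{ with }|x|>2\rho .
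\end{equation}
With the first step, this gives the upper bounds in (L2) and (L4).

Finally, choose $\rho'>2\rho$ with $\mu(\{|x|>\rho'\})>0$, and let $r=8C_1a^p$ be small. By \eqref{growth}, the set $K\cap\{|x|>\rho'\}$ contains at least $r^{-D}/C$ points $x_i$ at mutual distances at least $r$. By \eqref{near}, $N_a$ contains a path from the origin to $B(x_i,r/4)$. So $N_a$ has length at least $r/4$ in each of the disjoint balls $B(x_i,r/2)$. The total is at least $r^{1-D}/C$, which is the lower bound in (L4).
\end{proof}

\begin{rmk}
We do not claim that $\mu(B(x,r))\geq r^D/C$ for all $x\in\supp\mu$ and all small $r$. The proof does not exclude very light side branches on a long, heavy edge.
\end{rmk}

\section{The dimension for a Riesz repulsion}\label{secriesz}
The infimum in \eqref{riesz} is finite by Lemma \ref{cantor}. It is attained, since $\mathcal I^\alpha(\mu)\geq\int|x|\dd\mu$ makes minimizing sequences tight and both terms are lower semicontinuous (see \cite{BCM,PSX}).

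\begin{proof}[Proof of Theorem \ref{mainriesz}]
Let $P$ be a minimizer, $\mu=\mu_P$ and $U=U^\mu$. Note that $\mu$ has no atom. Let $E(m)$ be the minimum for measures of mass $m$. Multiplying masses by $m$ and lengths by $m^{1/D}$ multiplies both terms by $m^{1+\beta/D}$. Hence $E(m)=E(1)m^{1+\beta/D}$ is convex. With $\lambda=E'(1)$, it follows that $P$ minimizes
$$M^\alpha(P')+I_s(\mu_{P'})-\lambda\mu_{P'}(\R^d)$$
among all patterns of finite mass.

Expanding the quadratic term gives \eqref{S2} with $X=\R^d$, $\Phi=\lambda-2U$ and $\Lambda=1$, for every finite $\nu$ with $I_s(|\nu|)<\infty$. In particular we can take $P'=(1+t\ind_G)P$, where $G$ is a Borel set of paths and $|t|\leq1$. By part 1 of Lemma \ref{modif},
\begin{equation}\label{firstvar}
t\int_G\big(\Phi(e(\gamma))-\alpha Z(\gamma)\big)\dd P\leq O(t^2).
\end{equation}
Letting $t\to0^\pm$ proves \eqref{S1}. So $P$ is stable, and $U\leq\lambda/2$ holds $\mu$-a.e. Since $U\geq0$, \eqref{onesidedx} yields, for $\mu$-a.e.\ $x$ and all $R>0$,
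\begin{equation}\label{Uone}
\fint_{B(x,R)}\big(U(x)-U(y)\big)_+\dd y\leq C\min\{R^\beta,1\}.
\end{equation}

Let $\pi_r$ be the probability density proportional to $(r^2+|y|^2)^{s/2-d}$. Its Riesz potential is a multiple of $(r^2+|x|^2)^{-s/2}$ (see \cite{Lieb}), and the behavior at infinity shows that the multiple is $1$. Consequently
$$U(x)-(U*\pi_r)(x)=\int\Big(|x-y|^{-s}-(r^2+|x-y|^2)^{-s/2}\Big)\dd\mu(y)\geq(1-2^{-s/2})\,\frac{\mu(B(x,r))}{r^s}.$$
We bound the left-hand side by applying \eqref{Uone} on dyadic annuli. For $\mu$-a.e.\ $x$ and $r\leq\frac12$, this gives
$$\mu(B(x,r))\leq Cr^s\sum_{j\geq0}2^{-j(d-s)}\min\{(2^jr)^\beta,1\}\leq
\begin{cases}
Cr^D&\text{if }D<d,\\
Cr^d|\ln r|&\text{if }D=d,\\
Cr^d&\text{if }D>d.
\end{cases}$$
A ball of positive mass lies in a ball of twice the radius centered at such a point, so these bounds hold for every $x$.

If $D\geq d$, they imply that $\dim_\Hm K=d$, and that $\mu$ has a bounded density when $D>d$. If $D<d$, then \eqref{growth} holds with $\rho=0$ and $q=D$, and we apply Theorem \ref{geometry}. When $D\leq1$ the dimension is exactly $1$, because $K$ is connected and is not a point.
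\end{proof}

The exponent $s=d-1$ also appears in the model of \cite{BS} for the crown of a tree. Let $\mu^n$ be the density of the absolutely continuous part of the projection of $\mu$ on $n^\perp$. Given a bounded light intensity $\eta\geq0$ on the sphere, the captured sunlight is
$$S(\mu)=\int_{S^{d-1}}\eta(n)\int_{n^\perp}\big(1-\exp(-\mu^n(y))\big)\dd y\dd n .$$
We have no mean value inequality for this functional, and we obtain only the upper bound.

\begin{prop}
Let $(d-1)(1-\alpha)<1$. If $P$ maximizes $S(\mu_P)-cM^\alpha(P)$ among the patterns in $\R^d$ of a given finite mass $m$, then $\mu=\mu_P$ is carried by a set of Hausdorff dimension at most $\frac d{2-\alpha}<d$.
\end{prop}
\begin{proof}
Take $s=d-1$, so that $D=\frac d{2-\alpha}>1$. We may assume $\mu\neq m\delta_0$. Draw $k$ independent paths with law $P/m$ and give each the mass $a=m/k$. At each endpoint, spread this mass according to $\kappa_r$, the dilation of $\kappa$ by $r=a^{1/D}$. The resulting measure $\mu'$ has mean $\mu*\kappa_r$.

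By \cite[Theorem 9.7]{Mat}, $\int\|\kappa_r^n\|_{L^2}^2\dd n\leq CI_s(\kappa_r)$. The variance of $(\mu')^n(y)$ therefore has integral at most $Cka^2r^{-s}\leq Cr^\beta$. The second derivative of $1-\exp(-t)$ lies in $[-1,0]$ for $t\geq0$, so Taylor's formula and Jensen's inequality give
$$\mathbb E\,S(\mu')\geq S(\mu*\kappa_r)-Cr^\beta\geq S(\mu)-Cr^\beta .$$
The spreading costs at most $Cka^\alpha r\leq Cr^\beta$. A branch of flux $\theta$ now has flux $aY$, where $Y$ is a random integer with mean $\theta/a$, and $\mathbb E(aY)^\alpha\leq\min\{\theta^\alpha,a^{\alpha-1}\theta\}$. For $\theta\leq a/2$ this saves at least $(1-2^{\alpha-1})\theta^\alpha$. Since $P$ is optimal and $k$ is arbitrary, we obtain for all $a>0$
$$\int_0^\infty\sum_{B\in\Br_t,\;P(B)\leq a}P(B)^\alpha\dd t\leq Ca^{\beta/D}=Ca^{\alpha-1+1/D}.$$
Summing over dyadic ranges of the flux gives $\Hm^1(N_a)\leq Ca^{1/D-1}$. The connected set $N_a$ is thus covered by $C/a$ balls of radius $a^{1/D}$. Using $P(B)\leq a^{1-\alpha}P(B)^\alpha$ in the same estimate gives $\int\dist(x,N_a)\dd\mu\leq Ca^{1/D}$ for small $a$. Let $A_L$ be the set of points with $\dist(x,N_a)\leq La^{1/D}$ for infinitely many $a=2^{-j}$. Then $\dim_\Hm A_L\leq D$ and $\mu(A_L)\geq m-C/L$, and we let $L\to\infty$.
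\end{proof}

\section{The dimension of optimal roots}\label{secroots}
We now take $X=\overline\Omega$, and $s=d-2$ if $d\geq3$. If $d=2$, we fix $s>0$ so small that $s<(1-\alpha)\beta$, with $\beta$ given by \eqref{defbeta}. In both cases $|x|^{-s}$ dominates the Green function on bounded sets. So for a positive measure $\sigma$ on $\overline\Omega$ and $v\in H^1(\Omega)$ we have (see \cite{AH})
\begin{equation}\label{trace}
\Big(\int|v|\dd\sigma\Big)^2\leq CI_s(\sigma)\|v\|_{H^1}^2,\qquad\int v^2\dd\sigma\leq C\big(\sup U^\sigma\big)\|v\|_{H^1}^2,
\end{equation}
and $\sigma$ vanishes on sets of zero capacity when $I_s(\sigma)<\infty$.

\subsection{Maximizers are stable}
Let $(P,u)$ be admissible with $u\not\equiv0$. We first note that $u>0$ a.e. Indeed, take $\varphi=\zeta^2/(u+\ve)$ in \eqref{weak}, with $\zeta\in\mathcal C^\infty_c(\Omega\setminus\{0\})$. This gives
$$\int\zeta^2|\nabla\ln(u+\ve)|^2\leq4\int|\nabla\zeta|^2+2\int\zeta^2\dd\mu .$$
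The set $\Omega\setminus\{0\}$ is connected, so the Poincar\'e inequality shows that $\ln u$ is locally integrable there.

On the Hilbert space $V=H^1(\Omega)\cap L^2(\mu)$, consider the form
$$\mathfrak a(v,\varphi)=\int_\Omega\nabla v\cdot\nabla\varphi+\int v\varphi\dd\mu-\int_\Omega f'(u)v\varphi .$$
We have $u\in V$, and by truncation \eqref{weak} holds for all $\varphi\in V$. Testing with $v^2/(u+\ve)$, first for bounded $v$, gives $\int|\nabla v|^2+\int v^2\dd\mu\geq\int v^2f(u)/u$. By \eqref{hypf}, $\mathfrak a(v,v)>0$ for $v\neq0$. As $V$ embeds compactly in $L^2(\Omega)$, the form $\mathfrak a$ is coercive. We can thus define $w\in V$ by
\begin{equation}\label{adjoint}
\mathfrak a(w,\varphi)=-\int_\Omega f'(u)\varphi\qquad\text{for all }\varphi\in V.
\end{equation}
The term in $\mu$ has a favorable sign, so $-\Delta w_\pm\leq C(1+w_\pm)$ with Neumann condition. By Moser's iteration $w$ is bounded. The function $1-w$ is the adjoint state of \cite{BGS}.

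\begin{lem}\label{expansion}
There are $\delta,C>0$ with the following property. Let $\nu$ be a finite signed measure on $\overline\Omega$ which vanishes on sets of zero capacity, and such that $\mu+\nu\geq0$. Assume that
$$J(\nu):=\sup_{\|v\|_{H^1}\leq1}\int|v|\dd|\nu|\leq\delta\qquad\text{and}\qquad\int v^2\dd|\nu|\leq\delta\|v\|_V^2\quad\text{for all }v\in V.$$
Then \eqref{weak} has a solution $0\leq\tilde u\leq1$ for the measure $\mu+\nu$, and
$$\Big|\int\tilde u\dd(\mu+\nu)-\int u\dd\mu-\int uw\dd\nu\Big|\leq CJ(\nu)^2 .$$
\end{lem}
\begin{proof}
Extend $f$ affinely outside $[0,1]$, so that $f$ and $f'$ are Lipschitz on $\R$. Then $f<0$ on $(1,\infty)$ and $f(t)\geq-C|t|$ for $t\leq0$. Put $R(v)=f(u+v)-f(u)-f'(u)v$. We look for $\tilde u=u+v$, where $v\in V$ solves
\begin{equation}\label{veq}
\mathfrak a(v,\varphi)+\int v\varphi\dd\nu=-\int u\varphi\dd\nu+\int_\Omega R(v)\varphi\qquad\text{for all }\varphi\in V.
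\end{equation}
For small $\delta$ the left-hand side is uniformly coercive. Since $|R(v_1)-R(v_2)|\leq C\min\{1,|v_1|+|v_2|\}\,|v_1-v_2|$, the H\"older and Sobolev inequalities give
$$\|R(v_1)-R(v_2)\|_{(H^1)'}\leq C\big(\|v_1\|_{L^2}+\|v_2\|_{L^2}\big)^{2/d}\|v_1-v_2\|_{H^1}.$$
The contraction principle then provides a solution with $\|v\|_V\leq CJ(\nu)$.

Testing the equation of $\tilde u$ with $(\tilde u-1)_+$ gives $\tilde u\leq1$. Testing it with $\tilde u_-$ gives
$$\|\tilde u_-\|_{H^1}^2\leq C\|\tilde u_-\|_{L^2}^2\leq C\,|\{\tilde u<0\}|^{1/d}\|\tilde u_-\|_{H^1}^2 .$$
Since $u>0$ a.e., the measure of $\{\tilde u<0\}$ is small with $\delta$, and so $\tilde u\geq0$.

The origin has zero capacity and $\mu$ is finite away from it. Multiplying test functions by cut-offs $\chi_n\uparrow1$ which vanish near $0$ and satisfy $\|\nabla\chi_n\|_{L^2}\to0$, we get first $\tilde u\in L^1(\mu+\nu)$, and then \eqref{weak} for all bounded $\varphi\in H^1$.

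The harvest changes by $\int f(\tilde u)-f(u)=\int f'(u)v+\int R(v)$. By \eqref{adjoint} with $\varphi=v$ and \eqref{veq} with $\varphi=w$, this equals
$$\int uw\dd\nu+\int vw\dd\nu+\int_\Omega(1-w)R(v).$$
The last two terms are bounded by $CJ(\nu)^2$, because $w$ is bounded and $|R(v)|\leq Cv^2$.
\end{proof}

\begin{prop}\label{rootsstable}
Let $(P,u)$ be a maximizer. Then $\mu\neq0$, $u\not\equiv0$, and $P$ is stable with $\Phi=uw/c$.
\end{prop}
\begin{proof}
For the pair $(0,1)$ we have $w=1$. Apply Lemma \ref{expansion} to this pair and to the measures $\nu_\omega$ of Lemma \ref{cantor}, with $A=\Omega\cap B(0,r)$. By \eqref{trace}, the mean payoff is at least $r^D/C-Cr^{D+\beta}$, which is positive for small $r$. So every maximizer has a positive harvest.

Inequality \eqref{S2} follows from optimality, Lemma \ref{expansion} and \eqref{trace}. Next we observe that $u>0$ $\mu$-a.e. Indeed, deleting the paths which end in $\{u=0\}$ changes neither \eqref{weak} nor the harvest. If they had positive measure, it would lower the energy, by part 1 of Lemma \ref{modif}.

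Let $G$ be a Borel set of paths ending in $\{u\geq1/n\}$, and let $\sigma=e_\#(P_{|G})$. Then $\sigma\leq n\,u\mu$, and \eqref{weak} shows that $\sigma$ is finite and that $J(\sigma)<\infty$. Since also $\sigma\leq\mu$, Lemma \ref{expansion} applies to $\nu=t\sigma$ for small $|t|$. We get \eqref{firstvar}, and hence \eqref{S1}. This first order condition is the one found in \cite{BGS}.
\end{proof}

\subsection{Proof of Theorem \ref{mainroots}}
It remains to prove \eqref{growth}. We use the following classical facts (see \cite{GT,HL,LSW}). Here $\Omega_r(x)=\overline\Omega\cap B(x,r)$ with $x\in\overline\Omega$ and $r$ small, $b\geq0$ is a constant, and $\sigma$ is a positive measure. Equations are meant in $H^1$ with the natural boundary condition on $\partial\Omega$. The boundary case reduces to the interior one by flattening and even reflection.
\begin{enumerate}
\item[(E1)] If $-\Delta v\leq b$ in $\Omega_{2r}(x)$, then $\sup_{\Omega_r(x)}v_+\leq C\big(\fint_{\Omega_{2r}(x)}v_++br^2\big)$.
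\item[(E2)] If $v\geq0$ and $-\Delta v\geq\sigma-b$ in $\Omega_{2r}(x)$, then
$$\fint_{\Omega_r(x)}v+r^{2-d}\sigma(B(x,r))\leq C\Big(\inf_{\Omega_r(x)}v+br^2\Big).$$
\item[(E3)] If $\Delta v-\sigma$ is bounded and $\sigma(B(x,r))\leq Cr^{d-2+\tau}$ on all small balls, with $\tau>0$, then $v$ is continuous.
\item[(E4)] If $\operatorname{div}(A\nabla h)$ is bounded and $C^{-1}\leq A\leq C$, then $h$ is locally $\mathcal C^{0,\tau}$ for some $\tau>0$. If $A$ is continuous, this holds for every $\tau<1$.
\end{enumerate}
By \eqref{S1} and \eqref{Zlower},
\begin{equation}\label{Philower}
\Phi(x)\geq C^{-1}|x|^{1/\alpha}\qquad\text{for $\mu$-a.e. }x.
\end{equation}

\paragraph{First step: $u$ is locally bounded from below on $\overline\Omega\setminus\{0\}$.}
Fix $R>0$. Since $w$ is bounded, \eqref{Philower} gives $k>0$ such that $u\geq k$ $\mu$-a.e.\ on $\{|x|>R\}$. Take $\varphi=\zeta\min\{1,(k-u)_+/\ve\}$ in \eqref{weak}, where $\zeta\geq0$ is smooth and vanishes on $\overline B(0,R)$. The term in $\mu$ is zero. Letting $\ve\to0$, we find that $-\Delta\min\{u,k\}\geq0$ on $\overline\Omega\cap\{|x|>R\}$. As $u>0$ a.e., the claim follows from (E2).

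\paragraph{Second step: the quotient $h=w/u$.}
Let $\zeta\in\mathcal C_c^\infty(\R^d\setminus\{0\})$. Test \eqref{adjoint} with $u\zeta$ and \eqref{weak} with $w\zeta$, and subtract. The terms in $\mu$ cancel, and we are left with
$$\int_\Omega u^2\nabla h\cdot\nabla\zeta=\int_\Omega\big(f'(u)(w-1)u-f(u)w\big)\zeta .$$
By the first step and (E4), $h$ is H\"older continuous near every point of $\overline\Omega\setminus\{0\}$.

\paragraph{Third step: mass of balls away from the origin.}
Let $x_0\in\supp\mu\setminus\{0\}$. We have $c\Phi=u^2h$ and $u\leq1$, so \eqref{Philower} shows that $h(x_0)>0$. Near $x_0$ we thus have $u=(c\Phi/h)^{1/2}$, where $\Phi$ and $h$ are bounded from above and below by positive constants. If $h$ is $\mathcal C^{0,\tau}$ there, with $0<\tau\leq\beta$, then
$$\big(u(y)-u(x)\big)_+\leq C\big(\Phi(y)-\Phi(x)\big)_++C|x-y|^\tau .$$
We apply \eqref{onesidedx} and then (E1) to $u-u(x)$. For $\mu$-a.e.\ $x$ near $x_0$ and all small $r$, this gives
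$$\sup_{\Omega_{2r}(x)}u\leq u(x)+Cr^\tau .$$
The function $v=\sup_{\Omega_{2r}(x)}u-u$ is non-negative in $\Omega_{2r}(x)$ and solves $-\Delta v=u\mu-f(u)$. For $\mu$-a.e.\ $x$ we have $u(x)\leq\sup_{\Omega_r(x)}u$, so $\inf_{\Omega_r(x)}v\leq Cr^\tau$. By (E2) and the first step,
\begin{equation}\label{morrey}
\mu(B(x,r))\leq Cr^{d-2+\tau}.
\end{equation}
As in section \ref{secriesz}, this extends to all small balls near $x_0$. By (E3), $u$ is continuous near $x_0$. The second part of (E4) now gives $h\in\mathcal C^{0,\beta}$ near $x_0$, and we repeat the argument with $\tau=\beta$. By compactness, for every $R>0$ the restriction of $\mu$ to $\{|x|\geq R\}$ satisfies \eqref{morrey} with $\tau=\beta$ on all balls.

\paragraph{Fourth step: long paths do not end near the origin.}
Both $u$ and $w_+$ are bounded and satisfy $-\Delta v\leq C$. For $v$ equal to either of them, let $\ell_v=\lim_{r\to0}\sup_{\Omega_r(0)}v$. Applying (E2) to $\sup_{\Omega_{2r}(0)}v-v$ shows that $\fint_{\Omega_r(0)}|v-\ell_v|\to0$. Proposition \ref{onesided}, for the path of length zero, gives $\fint_{\Omega_r(0)}uw_+\leq Cr^\beta$. Hence $\ell_u\ell_{w_+}=0$, and so $\sup_{\Omega_r(0)}\Phi_+\to0$ as $r\to0$.

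Now fix $\rho>0$. By \eqref{S1} and \eqref{Zlower}, $\Phi(e(\gamma))\geq\rho^{1/\alpha}/C$ for $P$-a.e.\ path with $T(\gamma)>\rho$. Therefore $\mu^\rho$ is carried by $\{|x|\geq R\}$ for some $R>0$.

\paragraph{End of the proof.}
The last two steps prove \eqref{growth} for every $\rho>0$, with $q=d-2+\beta$. If $d\geq3$, then $q=D=\frac{d-1}{2-\alpha}>1$, and Theorem \ref{geometry} gives the four laws outside every small ball around the origin. By (L1), $\Hm^D$ is $\sigma$-finite on $K$ and positive on $\supp\mu$, so both sets have dimension $D$. If $d=2$, then $q=\beta>s$, and $p=2-\alpha-s/\beta>1$ by our choice of $s$. Theorem \ref{geometry} then gives $\Hm^1(K_\rho)<\infty$.\qed

\end{document}
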